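\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}

\title{Nambu Brackets, Planck Cells and Fuzzy Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many states per Planck cell a matrix quantization of the Nambu bracket can have on a closed oriented manifold of even dimension $n\geq4$. The quantum bracket is the antisymmetrized matrix product, and the correspondence principle is imposed in operator norm on all smooth functions. The possible values are exactly the positive multiples of a K-theoretic invariant, and each is attained with matrices of every large size. One state per cell is possible if and only if the manifold is spin$^c$. In particular, there are fuzzy four-spheres of unit fivebrane charge and arbitrary large size, although they cannot be rotationally symmetric.
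\end{abstract}

\section{Fivebranes and the size of fuzzy spheres}

\subsection{Nambu brackets in brane dynamics}

A membrane is regularized by replacing functions on a surface with $N\times N$ matrices and the Poisson bracket with a commutator. The size $N$ is arbitrary, and each state occupies an area $2\pi\hbar$. For branes of higher dimension the Poisson bracket gives way to the Nambu bracket \cite{Nambu}, which on an $n$-manifold with volume form $\mu$ is defined by
$$
\dd f_1\wedge\dots\wedge\dd f_n=\{f_1,\dots,f_n\}\,\mu\ .
$$
Its standard matrix counterpart \cite{Nambu,CZ} is the antisymmetrized product
$$
[B_1,\dots,B_n]=\eps^{i_1\dots i_n}\,B_{i_1}\cdots B_{i_n}\ .
$$

The basic example is the spherical longitudinal fivebrane of Castelino, Lee and Taylor \cite{CLT}, closely related to the fuzzy four-sphere of \cite{GKP}. It consists of five Hermitian matrices with
$$
X^iX^i\approx1\qquad\mbox{and}\qquad[X^{i_1},X^{i_2},X^{i_3},X^{i_4}]\ \propto\ \eps^{i_1\dots i_5}X^{i_5}\ .
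$$
These matrices have size $N=\frac16(k+1)(k+2)(k+3)$ and describe $k$ coincident fivebranes. The authors of \cite{CLT} asked about other values of $N$, and pointed out the unusual link between $N$ and the number of branes. Geometrically, the matrix algebra approximates the six-dimensional space $\bbc P^3$ rather than $S^4$ \cite{HR}. The surplus modes have been projected out, suppressed dynamically, or constrained \cite{GR,MO,Abe}.

\subsection{Quantized Nambu--Poisson manifolds}

General axioms for quantizing Nambu brackets were proposed by DeBellis, S\"amann and Szabo \cite{DSS} and by S\"amann and Szabo \cite{SS}. They apply them to spheres, using Berezin quantization of projective spaces and keeping the surplus modes. Their quantum bracket is a truncation of the classical one, so the correspondence principle holds by construction. For $S^4$ it agrees with the operator product on linear functions.

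For the operator product itself, Barron and Serajelahi \cite{BS} derived the correspondence principle in norm on integral K\"ahler manifolds from the estimates of \cite{BMS}. Products of surfaces and tori are treated in \cite{Trz,AST}, and Sako \cite{Sako} quantizes Casimir level sets such as $S^7$ through Lie--Poisson brackets. In the constructions with one state per Planck cell, that count comes from a symplectic form.

We show that no symplectic or almost complex structure is needed. The only obstruction to one state per cell is the absence of a spin$^c$ structure.

\section{Quantization}

\subsection{Axioms}

Throughout, $M$ is a closed connected oriented manifold of dimension $n=2m\geq4$ with volume form $\mu$. We fix a metric with this volume form. Matrices carry the operator norm, and $\|f\|$ is a $C^2$-norm dominating $\sup|f|$ and $\sup|\dd f|$.

A \emph{matrix quantization} of $(M,\mu)$ consists of numbers $\hbar=\hbar_N>0$ tending to zero and linear maps $Q=Q_N:C^\infty(M)\to\Mat_N(\bbc)$, for $N$ in an infinite set, such that for all smooth functions:
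\begin{itemize}
\item[Q1.] $Q(1)=1$, and $Q(f)\geq0$ whenever $f\geq0$;
\item[Q2.] $\|Q(f)Q(g)-Q(fg)\|=o\big(\hbar^{m/(m+1)}\big)$;
\item[Q3.] $\displaystyle\Big\|\frac{[Q(f_1),\dots,Q(f_n)]}{m!\,(\ii\hbar)^m}-Q(\{f_1,\dots,f_n\})\Big\|\longrightarrow0$.
\end{itemize}
Axiom Q3 is the correspondence principle of \cite{SS}, imposed on the operator product and in operator norm. As in \cite{CZ,BS,AST}, the quantum bracket is not required to obey the fundamental identity. Berezin--Toeplitz quantization satisfies Q2 with $O(\hbar)$, and it fixes the normalization of $\hbar$ in Q3.

The axioms imply
\begin{equation}\label{trace}
\frac1N\tr Q(f)\longrightarrow\frac1{\vol M}\int_Mf\,\mu\qquad\mbox{and}\qquad\|Q(f)\|\longrightarrow\sup|f|\ .
\end{equation}
Indeed, an antisymmetrized product of even length is traceless. Hence any weak limit of the probability measures $\frac1N\tr Q$ annihilates all Nambu brackets. These span the functions of mean zero, since every exact $n$-form is a finite sum of forms $\dd f_1\wedge\dots\wedge\dd f_n$. This gives the first limit. The second follows from the first, applied to powers of $|f|^2$, together with Q1 and Q2.

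The number of states per Planck cell is
$$
q_N=\frac{(2\pi\hbar)^m\,N}{\vol M}\ ,
$$
and we call its limit, if there is one, the \emph{multiplicity}. On K\"ahler manifolds, Berezin--Toeplitz quantization has multiplicity one. The four-sphere of \cite{CLT} has $\hbar\sim2/k$ and $q_N\sim k\to\infty$.

\subsection{Admissible multiplicities}

Every class in the compactly supported K-theory group $K^0_c(T^*M)$ has the form $[\sigma]-[p_0]$. Here $\sigma$ is a smooth projection-valued function on $T^*M$, equal to a constant matrix $p_0$ outside a compact set. The \emph{degree} of the class is the Chern number of its restriction to a fibre,
\begin{equation}\label{degree}
\deg\sigma=\frac1{m!}\Big(\frac{\ii}{2\pi}\Big)^m\int_{T_x^*M}\tr\sigma\,(\dd\sigma)^n\ \in\ \bbz\ .
\end{equation}
The degrees form a subgroup $q_M\bbz$ with $q_M>0$. The symbol of the signature operator has degree $\pm2^m$, so $q_M$ divides $2^m$. A class of degree one is a Thom class in K-theory, and it is a standard fact that one exists exactly when $M$ is spin$^c$ (see \cite{ABS} for the construction).

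\begin{theorem}\label{main}
{\rm(a)} For every matrix quantization of $(M,\mu)$ there are positive multiples $I_N$ of $q_M$ with $q_N/I_N\to1$.

{\rm(b)} Let $q$ be a positive multiple of $q_M$, and let $\omega_N\to\infty$ arbitrarily slowly. Then $(M,\mu)$ has a matrix quantization by completely positive maps, defined for all sufficiently large $N$, with
$$
N=q\,\frac{\vol M}{(2\pi\hbar)^m}\qquad\mbox{and}\qquad\|Q(f)Q(g)-Q(fg)\|\leq\omega_N\,\hbar\,\|f\|\,\|g\|\ .
$$
Hence the finite multiplicities are exactly the positive multiples of $q_M$, and multiplicity one occurs if and only if $M$ is spin$^c$.
\end{theorem}

Every closed oriented four-manifold is spin$^c$, so all of them have multiplicity one quantizations. So do all spheres $S^{2m}$. The six-manifold $(SU(3)/SO(3))\times S^1$ is not spin$^c$, and needs at least two states per cell.

We prove (a) now. The construction for (b) occupies Sections 3 and 4.

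\subsection{Integrality}

The following argument extends the trace formula for the Bott index of almost commuting matrices on $S^2$ \cite{HL}. Maps to spheres are used to quantize volume, in a different setting, in \cite{CCM}.

\begin{proof}[Proof of Theorem \ref{main}\,(a)]
Let $e$ be a smooth projection-valued function on $M$. Then $Q(e)$, defined entrywise, is Hermitian and $\|Q(e)^2-Q(e)\|\to0$. The number of its eigenvalues above $\frac12$ is additive in $e$. For two equivalent projections it is eventually the same, because $Q$ of the partial isometry almost intertwines them. Since $K^0(M)$ is finitely presented, these numbers define homomorphisms $\iota_N:K^0(M)\to\bbz$ for large $N$.

Let $\phi:M\to S^n$ be smooth of degree one and constant outside a ball. Let $\gamma_1,\dots,\gamma_{n+1}$ be Hermitian Clifford generators on $\bbc^{2^m}$, and put $\beta=[\frac12(1+\gamma_i\phi^i)]-2^{m-1}[1]$. Poincar\'e duality gives $K^0_c(T^*M)\cong K_0(M)$ \cite{Kasparov}. By the universal coefficient theorem, the index pairing maps $K_0(M)$ onto $\mathrm{Hom}(K^0(M),\bbz)$ \cite{HigsonRoe}. So $\iota_N$ is the pairing with a class in $K_c^0(T^*M)$. As $\beta$ is the Bott generator of a ball, $\iota_N(\beta)$ is the degree of this class up to sign. Thus $I_N:=|\iota_N(\beta)|\in q_M\bbz$.

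Put $X^i=Q(\phi^i)$ and $D=\gamma_i\otimes X^i$. Then $\iota_N(\beta)=\frac12\tr\sgn D$, and $D^2=1+R$ with
$$
R=(X^iX^i-1)+\sum_{i<j}\gamma_i\gamma_j\otimes[X^i,X^j]\ ,\qquad\|R\|^{m+1}=o(\hbar^m)\ .
$$
Expand $\sgn D=\sum_j\binom{-1/2}{j}DR^j$. The terms with $j>m$ have total trace $o(N\hbar^m)$. A product of an odd number of $\gamma$'s, at most $n+1$, is traceless unless all $n+1$ generators occur. The terms with $j<m$ therefore drop out, and
\begin{align*}
\tr DR^m&=\pm(2\ii)^m\sum_i(-1)^{i-1}\tr X^i\,[X^1,\dots,X^{i-1},X^{i+1},\dots,X^{n+1}]\\
&=\pm2^m\,m!\,\hbar^mN\Big(\frac{\vol S^n}{\vol M}+o(1)\Big)
\end{align*}
by Q2, Q3 and \eqref{trace}. Finally $2^mm!\,\big|\binom{-1/2}{m}\big|=(2m-1)!!$ and $\vol S^n=2(2\pi)^m/(2m-1)!!$. This gives $I_N=q_N(1+o(1))$, and in particular $I_N>0$ for large $N$.
\end{proof}

\section{Quantization on a lattice}

We start from a lattice model of a topological insulator on $M$. The relation between projected position operators of such models and Nambu brackets was observed in \cite{Neupert,Estienne,Hasebe}. The density of Lemma \ref{projection} below is a local Chern marker in the spirit of \cite{PLB}. It has the correct trace at each site, but Q3 requires it to be nearly a multiple of the identity operator. That is achieved in Section 4.

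\subsection{Local operators}

For every large integer $K$, the manifold $M$ has a partition into $K$ measurable cells of equal volume and diameter at most $Ca$, where $a=K^{-1/n}$ \cite{GL}. Choose one \emph{site} in each cell and let $\Lambda$ be the set of sites. By comparing volumes, a ball of radius $Ra$ with $R\geq1$ contains at most $CR^n$ sites.

From now on an operator is a sequence indexed by $N$, with $K=K(N)\to\infty$. It acts on $\ell^2(\Lambda)\otimes\bbc^S$, where $S$ does not depend on $N$, and we enlarge $S$ when we add summands. Functions on $M$ act by multiplication. An operator $B$ is \emph{local} if its blocks satisfy
$$
\|B_{xy}\|\leq C_l\,\big(1+d(x,y)/a\big)^{-l}\qquad\mbox{for all } l\ ,
$$
uniformly in $N$. The local operators form a $*$-algebra $\alg$.

Fix an embedding $(z^1,\dots,z^{n'})$ of $M$ in Euclidean space, and real vector fields $v_i$ with $\dd f=\sum_iv_i(f)\,\dd z^i$ for all $f$. Put $\partial^iB=[z^i,B]/a$. By the Schur test, $B$ is local if and only if $B$ and all its iterated derivatives are uniformly bounded in norm. These bounds define the topology of $\alg$. The resolvent identity shows that holomorphic functional calculus preserves $\alg$ and is continuous, provided the spectra of the Hermitian operators concerned stay in a fixed compact subset of the domain. Taylor's formula gives
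\begin{equation}\label{taylor}
[f,B]\ \in\ a\sum_iv_i(f)\,\partial^iB+a^2\alg\ ,
\end{equation}
with the remainder controlled by $\|f\|$.

Thus $C^\infty(M)$ is central in the quotient $\bar\alg=\alg/a\alg$, which we equip with the seminorm $\limsup_N\|\cdot\|$. We obtain a differential graded algebra
$$
\Omega^\bullet=\bar\alg\otimes_{C^\infty(M)}\Gamma\big(\textstyle\bigwedge^\bullet TM\big)\ ,\qquad\delta(B\otimes\alpha)=\displaystyle\sum_i\partial^iB\otimes v_i\wedge\alpha\ .
$$
In top degree $\Omega^n=\bar\alg\,\Pi$, where $\Pi$ is the Nambu tensor: $\Pi(\dd f_1,\dots,\dd f_n)=\{f_1,\dots,f_n\}$. Following Connes \cite{Connes}, we embed $\Omega$ in the algebra $\Omega\oplus\Omega\xi$, where $\xi$ has degree one, $\xi^2=0$, and the graded commutator with $\xi$ is $\delta$.

A \emph{connection} is a pair $(P,Z)$ consisting of a projection $P\in\alg$ and an element $Z=\sum_iZ^i\otimes v_i$ of $\Omega^1$ with Hermitian $Z^i\in P\alg P$. Put $\nabla=P\xi P+Z$. Then
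\begin{equation}\label{curv}
F=\nabla^2=P\,\delta P\,\delta P+P(\delta Z)P+Z^2\ \in\ \Omega^2\qquad\mbox{and}\qquad\nabla^n=F^m=\ii^m\,\Phi\,\Pi\ .
\end{equation}
The components of $F$ are anti-Hermitian, so $\Phi\in P\bar\alg P$ is Hermitian. We call $\Phi$ the \emph{Nambu density} of the connection.

\subsection{Quantization maps}

\begin{lemma}\label{maps}
Suppose a connection $(P,Z)$ has $\|\Phi-cP\|<\eps c$ for a constant $c>0$. Then there are unital completely positive maps $Q$ from $C^\infty(M)$ to the operators on the range of $P$ such that, for all large $N$ and all functions,
\begin{gather*}
\|Q(f)Q(g)-Q(fg)\|\leq Ca^2\,\|f\|\,\|g\|\ ,\\
\Big\|\frac{[Q(f_1),\dots,Q(f_n)]}{\ii^m\,c\,a^n}-Q(\{f_1,\dots,f_n\})\Big\|\leq\eps\,\|f_1\|\cdots\|f_n\|\ .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\varphi_i^t$ be the flow of $v_i$. For a large constant $b$ put
$$
W_{i\pm}=\Big(\frac{P\pm n'Z^i/b}{2n'}\Big)^{1/2}\in P\alg P\ ,\qquad Q(f)=\sum_{i,\pm}W_{i\pm}\,\big(f\circ\varphi_i^{\pm ab}\big)\,W_{i\pm}\ .
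$$
This map is completely positive, and $Q(1)=P$. Expand the flows in $a$, and use \eqref{taylor} and $W_{i+}^2-W_{i-}^2=Z^i/b$. The result is
$$
Q(f)\in PfP+a\,PZ_b(\dd f)P+a^2P\alg P\ ,\qquad Z_b=Z+\sum_{i,\pm}W_{i\pm}\,(\delta W_{i\pm})\,P\ .
$$
As $b\to\infty$ we have $W_{i\pm}\to P/\sqrt{2n'}$ in $\alg$. Since $P(\delta P)P=0$, it follows that $Z_b\to Z$. Fix $b$ so large that the density $\Phi_b$ of $(P,Z_b)$ still obeys $\|\Phi_b-cP\|<\eps c$.

The identity $PfPgP-PfgP=P[f,P][g,P]$, the Leibniz rule and \eqref{taylor} give
$$
Q(f)Q(g)-Q(fg)\in a^2\alg\ ,\qquad[Q(f),Q(g)]\in a^2F_b(\dd f,\dd g)+a^3\alg\ ,
$$
where $F_b$ is the curvature of $(P,Z_b)$. The remainders are bounded by the $C^2$-norms of $f$ and $g$. Now
$$
[B_1,\dots,B_n]=2^{-m}\,\eps^{i_1\dots i_n}\,[B_{i_1},B_{i_2}]\cdots[B_{i_{n-1}},B_{i_n}]\ ,
$$
and therefore $[Q(f_1),\dots,Q(f_n)]\in\ii^ma^n\,\Phi_b\,\{f_1,\dots,f_n\}+a^{n+1}\alg$. For $g=\{f_1,\dots,f_n\}$ we have $\sup|g|\leq\prod_i\|f_i\|$, and $Q(g)-Pg$ is bounded by $Ca$ times the $C^1$-norm of $g$. The second estimate follows.
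\end{proof}

\subsection{A projection of given degree}

Fix a symbol $\sigma:T^*M\to\Mat_{s_0}(\bbc)$ of degree $q>0$ as in \eqref{degree}, and put
$$
\nu=\frac{m!\,q\,\vol M}{(2\pi)^m}\ .
$$

\begin{lemma}\label{projection}
For every $\eps>0$ there are a projection $p^\flat$ on $\ell^2(\Lambda)\otimes\bbc^{s_0}$ and a Hermitian representative $\Phi^\flat=p^\flat\Phi^\flat p^\flat$ of the density of $(p^\flat,0)$ such that
$$
\big|\tr\Phi^\flat_{xx}-\nu\big|\leq\eps\nu\qquad\mbox{for all } x\in\Lambda\ .
$$
Both are defined for all large $K$ and are local uniformly in $K$.
\end{lemma}

\begin{proof}
Let $\theta>0$ be small and put $h=a/\theta$. In this proof, constants are independent of $\theta$ and $K$ as long as $h,\theta\leq1$. For $l>n$ define
$$
\|B\|_l=\theta^{-n}\max_{x,y}\,\big(1+d(x,y)/h\big)^l\,\|B_{xy}\|\ .
$$
We have $\sum_y\theta^n(1+d(x,y)/h)^{-l}\leq C$. Hence this norm dominates the operator norm and is submultiplicative, both up to a constant. Moreover $\|[f,B]\|_{l-1}\leq C_fh\|B\|_l$.

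For a smooth compactly supported matrix function $\varsigma(x,k)$ on $T^*M$ put
$$
\check\varsigma(x,\zeta)=\int_{T^*_xM}\frac{\dd k}{(2\pi)^n}\,e^{-\ii\langle k,\zeta\rangle}\varsigma(x,k)\ ,\qquad
\Op(\varsigma)_{xy}=\theta^n\vol M\ \chi\big(d(x,y)\big)\,\check\varsigma\big(x,\exp_x^{-1}(y)/h\big)\ .
$$
Here $\chi$ is a smooth cutoff that equals one near zero and is supported well below the injectivity radius. In each norm $\|\cdot\|_l$, the operator $\Op(\varsigma)$ is bounded and the usual semiclassical rules hold:
\begin{gather*}
\Op(\varsigma_1)\Op(\varsigma_2)=\Op(\varsigma_1\varsigma_2)+O(h+\theta)\ ,\qquad\Op(\varsigma)^*=\Op(\varsigma^*)+O(h)\ ,\\
[f,\Op(\varsigma)]=\ii h\Op(\dd f\cdot\partial_k\varsigma)+O(h^2)\ .
\end{gather*}
To check the first rule, note that the cells have volume $a^n\vol M$. The sum over the intermediate site is thus a Riemann sum of mesh $O(\theta)$ in the variable $\zeta$. Now pass to normal coordinates at $x$, replace the metric by the flat one, and freeze the base point of the symbols. This costs $h$ times polynomials in the rescaled distances, which the Schwartz decay of $\check\varsigma_1$, $\check\varsigma_2$ and their derivatives absorbs. What remains is the convolution of $\check\varsigma_1$ and $\check\varsigma_2$. The other two rules follow from the same Taylor expansion, with no sum.

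Let $\tilde p$ be the Hermitian part of $p_0+\Op(\sigma-p_0)$. Then $\Delta=\tilde p^2-\tilde p$ is $O(h+\theta)$ in $\|\cdot\|_{n+2}$. For small $h$ and $\theta$, the binomial series shows that
$$
p^\flat=\tfrac12+\big(\tilde p-\tfrac12\big)(1+4\Delta)^{-1/2}
$$
is a projection with $\|p^\flat-\tilde p\|_{n+2}=O(h+\theta)$. For fixed $\theta$ it is local, by holomorphic functional calculus. By \eqref{curv}, the density of $(p^\flat,0)$ is represented by the Hermitian part $\Phi^\flat$ of
$$
\ii^{-m}\sum_{i_1,\dots,i_n}p^\flat\,\mu(v_{i_1},\dots,v_{i_n})\,\partial^{i_1}p^\flat\cdots\partial^{i_n}p^\flat\ p^\flat\ .
$$
Since $\theta\,\partial^ip^\flat=[z^i,p^\flat]/h$, the rules above give
$$
\theta^n\,\Phi^\flat=\ii^m\Op\big(\sigma\,[\partial_{k_1}\sigma,\dots,\partial_{k_n}\sigma]\big)+O(h+\theta)
$$
in $\|\cdot\|_{n+1}$, where $k_j$ are oriented orthonormal fibre coordinates. Taking the trace of a diagonal block,
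$$
\tr\Phi^\flat_{xx}=\frac{\ii^m\vol M}{(2\pi)^n}\int_{T^*_xM}\tr\sigma\,(\dd\sigma)^n+O(h+\theta)=\nu+O(h+\theta)\ .
$$
Choose $\theta$ small and then $K$ large.
\end{proof}

\section{Flattening the Nambu density}

In two dimensions, extra bands can be used to make the Berry curvature of a Chern band uniform \cite{LCT,Varjas}. Here we enlarge the range of $P$ itself by topologically trivial states, and use a mechanism that needs $n\geq4$. The new states are given large noncommuting coordinates whose $n$-bracket vanishes, and they are coupled weakly to the old ones. The product of large and small quantities transfers a prescribed amount of Nambu density.

\subsection{Auxiliary matrices}

\begin{lemma}\label{pauli}
Let $r=2^n$. There are Hermitian unitary $r\times r$ matrices $A_1,\dots,A_n$ such that $A_1,\dots,A_{n-2}$ anticommute pairwise, $[A_2,\dots,A_n]$ is invertible, and
$$
[A_1,\dots,A_n]=0\ ,\qquad[A_1,\dots,A_{n-2},A_{n-1}]=[A_1,\dots,A_{n-2},A_n]=0\ .
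$$
\end{lemma}

\begin{proof}
We let $A_1,\dots,A_{n-2}$ anticommute pairwise, let $A_{n-1}$ anticommute with $A_1$, and let $A_n$ anticommute with $A_2$. All other pairs commute. To realize this on $(\bbc^2)^{\otimes n}$, let $A_i$ act as the Pauli matrix $\sigma_x$ on factor $i$, and as $\sigma_z$ on each factor $j<i$ for which $A_j$ is to anticommute with $A_i$.

Suppose $B_1,\dots,B_l$ pairwise commute or anticommute. Reordering a term of their bracket produces one minus sign for each inverted commuting pair, so
$$
[B_1,\dots,B_l]=l!\,B_1\cdots B_l\int_{[0,1]^l}\dd t\ \prod_{i<j,\ B_iB_j=B_jB_i}\sgn(t_j-t_i)\ .
$$
Let $s$ and $t$ be the variables attached to $A_{n-1}$ and $A_n$, and put $g=1-2|s-t|$. Integrating out any other variable gives $2s-1$, $2t-1$ or $g$, according as its matrix commutes with $A_{n-1}$, with $A_n$, or with both.

The two $(n-1)$-brackets in the display have the coefficient $\int_0^1(2s-1)^{n-3}\,\dd s=0$. The $n$-bracket has the coefficient
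$$
\iint\sgn(t-s)\,(2s-1)(2t-1)\,g^{n-4}\,\dd s\,\dd t=0\ ,
$$
by antisymmetry under $s\leftrightarrow t$. For $[A_2,\dots,A_n]$, symmetrizing in $s$ and $t$ gives
$$
\iint\sgn(t-s)\,(2s-1)\,g^{n-4}\,\dd s\,\dd t=-\iint|s-t|\,g^{n-4}\,\dd s\,\dd t<0\ ,
$$
because $n-4$ is even.
\end{proof}

\subsection{Transfer of density}

We write $\Re B=\frac12(B+B^*)$.

\begin{lemma}\label{transfer}
Let $(P,Z)$ be a connection with density $\Phi$. Let $E$ be the projection onto a new summand $\ell^2(\Lambda)\otimes\bbc^r\otimes\bbc^s$, orthogonal to $P$. Suppose that $u,w\in P\alg E$ satisfy
$$
u^*w=\kappa E
$$
for a uniformly bounded real function $\kappa$ on $\Lambda$. Then for every $\eta>0$ there is a connection $(P+E,Z')$ whose density obeys
$$
\big\|\Phi'-\big(\Phi-\Re(uw^*)+\kappa E\big)\big\|<\eta\ .
$$
\end{lemma}

\begin{proof}
Divide $M$ into finitely many pieces, each with its closure inside an open set carrying an oriented orthonormal frame. Split $E=\sum_\alpha E_\alpha$ according to the piece containing the site. The pairs $uE_\alpha$, $wE_\alpha$ satisfy the hypothesis for $E_\alpha$, and their contributions add up. We may therefore adjoin the $E_\alpha$ one after another. So assume that a single frame $e_1,\dots,e_n$ covers the sites of $E$, and extend it to $M$ by a cutoff.

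\emph{The ansatz.} Let the matrices of Lemma \ref{pauli} act on the factor $\bbc^r$, and put $A=\sum_iA_iE\otimes e_i$. Both $E$ and $A$ are diagonal in the sites, so $\delta E=0$ and $\delta A=0$. With a large real parameter $\lambda$ we take
$$
Z'=Z+\lambda A+V+V^*\ ,\qquad V=\sum_{j=0}^m\lambda^{1-m-j}\,V_j\ ,\qquad V_j\in E\,\Omega^1P\ ,
$$
where the adjoint is taken componentwise. In block form,
$$
\nabla'=\begin{pmatrix}\nabla&V^*\\V&\nabla_E\end{pmatrix}\ ,\qquad\nabla_E=E\xi+\lambda A\ .
$$
The matrix $\Gamma=\ii^{1-m}A_1\cdots A_{n-2}$ is Hermitian and unitary, and anticommutes with $A_1,\dots,A_{n-2}$. We choose
$$
V_0=V'\otimes e_{n-1}+V''\otimes e_n\ ,\qquad V'=u^*\ ,\qquad V''=-\frac{\ii}{2(n-2)!}\,\Gamma w^*\ .
$$

By \eqref{curv}, $\nabla'^{\,n}$ is a Laurent polynomial in $\lambda$ with coefficients in $\Omega^n$. We expand it in words and sort these by the number of factors $V$ and $V^*$. Each group lies in $\Omega^n$, as one sees by rescaling $V$.

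\emph{No factor.} Since $\nabla_E^2=\lambda^2A^2$ and $A^n=0$, these words sum to $\nabla^n=\ii^m\Phi\,\Pi$.

\emph{One factor.} These words are off-diagonal. As $\Phi'$ is Hermitian, it suffices to treat the lower left block $\sum_l\nabla_E^{\,l}\,V\,\nabla^{n-1-l}$, whose degree in $\lambda$ is at most $m$. For $0\leq j\leq m$, the coefficient of $\lambda^{m-j}$ is $A^{n-1}V_j$ plus an element of $E\,\Omega^nP$ determined by $V_0,\dots,V_{j-1}$. For $j=0$ it vanishes, by the two $(n-1)$-bracket identities of Lemma \ref{pauli}. For $B\in E\bar\alg P$ we have
$$
A^{n-1}\,(B\otimes e_1)=-[A_2,\dots,A_n]\,B\ \Pi\ ,
$$
and the matrix on the right is invertible. We can therefore choose $V_1,\dots,V_m$ in turn, all directed along $e_1$, so that these coefficients vanish. Only negative powers of $\lambda$ remain.

\emph{Two factors.} These words have degree at most $n-2+2(1-m)=0$. Degree zero requires that both factors come from $V_0$ and all the others from $A$. Since $V_0$ uses up $e_{n-1}$ and $e_n$, only $A_1,\dots,A_{n-2}$ contribute, and their bracket is $G=(n-2)!\,\ii^{m-1}\Gamma$. In the block of $P$ we find
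$$
V_0^*A^{n-2}V_0=\big(V'^*GV''-V''^*GV'\big)\,\Pi=-\ii^m\Re(uw^*)\,\Pi\ .
$$
In the block of $E$, the hypothesis $u^*w=\kappa E$ gives
$$
V_0V_0^*=\big(V'V''^*-V''V'^*\big)\otimes e_{n-1}\wedge e_n=\frac{\ii\,\kappa}{(n-2)!}\,\Gamma E\otimes e_{n-1}\wedge e_n\ .
$$
Moving $\Gamma$ to the left past $l$ factors of $A$ produces the sign $(-1)^l$, so
$$
\sum_{l=0}^{n-2}A^l\,V_0V_0^*\,A^{n-2-l}=\sum_{l=0}^{n-2}(-1)^l\,\frac{\ii\,\kappa}{(n-2)!}\,\Gamma GE\ \Pi=\ii^m\,\kappa E\ \Pi\ .
$$

\emph{Three or more factors.} The degree is at most $n-3+3(1-m)=-m<0$.

Altogether $\Phi'=\Phi-\Re(uw^*)+\kappa E+O(\lambda^{-1})$ in $\bar\alg$. Fix $\lambda$ large enough, independently of $N$.
\end{proof}

\subsection{Construction of the quantization}

\begin{proof}[Proof of Theorem \ref{main}\,(b)]
Fix $0<\eps<1$ and take $p^\flat$, $\Phi^\flat$ from Lemma \ref{projection}. Put $s=2s_0+1$ and $\hil_0=\ell^2(\Lambda)\otimes\bbc^s$. On $\hil_0$ let
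$$
p=p^\flat\oplus p^+\ ,\qquad\Phi_0=\Phi^\flat\oplus0\ ,
$$
where $p^+$ is a diagonal projection on $\ell^2(\Lambda)\otimes\bbc^{s_0+1}$ that will serve to adjust the dimension. Let $T$ be the projection onto an additional summand $\bbc^r\otimes\hil_0$. The connection $(p+T,0)$ has density $\Phi_0$.

\emph{Parameters.} Given $R\geq1$, join two standard basis vectors of $T$ by an edge if their sites are at distance at most $Ra$. This graph has degree at most $C_1R^n$. Its edges can thus be divided into $L-1$ matchings, some possibly empty, where $L=\lceil2C_1R^n\rceil+1$. Put
$$
\rho=(2L+1)\,rs\ ,\qquad c=\nu/\rho\ ,\qquad Y=\Phi_0-c\,p\ .
$$
Let $Y_R$ be obtained from $Y$ by deleting the blocks with $d(x,y)>Ra$. Locality gives $\|Y-Y_R\|=O(R^{-n-1})$, uniformly in $K$ and $p^+$, whereas $c$ is of order $R^{-n}$. We can therefore fix $R$ so that
$$
\|Y-Y_R\|\leq\eps c\qquad\mbox{and}\qquad s/\rho\leq\eps\ .
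$$
By Lemma \ref{projection}, the function $\kappa(x)=\tr Y_{xx}/\rho$ then satisfies $|\kappa-c|\leq2\eps c$.

Given a large $N$, take $K=\lfloor N/(\rho+s_0)\rfloor$. Then $N-\rho K-\rk p^\flat$ lies between $0$ and $(s_0+1)K$, so we can choose $p^+$ such that
\begin{equation}\label{count}
N=\rk p+\rho K\ .
\end{equation}
We now apply Lemma \ref{transfer} $2L$ times with $\eta<\eps c/(2L)$, each time adjoining a new copy of $\bbc^r\otimes\hil_0$. The errors add, and we omit them until the end.

\emph{Step 1: flatten the block of $p$.} Let $\iota$ be the inclusion of the original summand $\hil_0$, and let $\jmath$ embed $\hil_0$ as the first copy inside $T$. Let $\pi$ project the new summand $E_1$ onto its first copy of $\hil_0$. Take
$$
u=(\iota+\jmath)\,Y\pi\ ,\qquad w=(\iota-\jmath)\,p\,\pi\ .
$$
Then $u^*w=0$ and $\Re(uw^*)=\iota Y\iota^*-\jmath Y\jmath^*$. The density becomes $cp+\jmath Y\jmath^*$.

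\emph{Step 2: flatten the block of $T$.} The operator $\jmath Y_R\jmath^*-(2L+1)\kappa T$ has traceless diagonal blocks. It is therefore a sum of uniformly bounded traceless Hermitian $2\times2$ matrices, one on each edge of the graph. Its off-diagonal entries are of this form already, and its diagonal is decomposed by telescoping along a path through the basis vectors at each site.

An edge matrix with eigenvalues $\pm t$ and orthonormal eigenvectors $\psi_\pm$ equals $\Re(uw^*)$ for the orthogonal vectors $u=t(\psi_++\psi_-)$ and $w=\psi_+-\psi_-$. For a given matching, use these vectors as the columns of operators $u$ and $w$. Label each column by one endpoint of its edge, and let all other columns be zero. The edges are disjoint, so $u$ and $w$ are local and $u^*w=0$. Treating the $L-1$ matchings adjoins summands $E_2,\dots,E_L$. The density becomes
$$
cp+(2L+1)\,\kappa T+\jmath(Y-Y_R)\jmath^*\ ,
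$$
which vanishes on $E_1,\dots,E_L$.

\emph{Step 3: fill the new summands.} For $l=1,\dots,L$ adjoin a summand $E_l'$. Let $\tau$ and $\tau_l$ be its identifications with $T$ and with $E_l$, and take
$$
u=\big(\sqrt2\,\tau+\tau_l\big)\,\kappa\ ,\qquad w=\sqrt2\,\tau-\tau_l\ .
$$
Then $u^*w=\kappa E'_l$ and $\Re(uw^*)=\kappa\,(2T-E_l)$. Each such move lowers the density on $T$ by $2\kappa$, and gives both $E_l$ and $E_l'$ the density $\kappa$.

\emph{Conclusion.} The final projection $P=p+T+\sum_l(E_l+E_l')$ has rank $N$, by \eqref{count}. Up to the accumulated error, which is less than $\eps c$, its density is $cp+\kappa(P-p)+\jmath(Y-Y_R)\jmath^*$. Hence
$$
\|\Phi-cP\|<4\eps c\ .
$$
Define $\hbar$ by $(2\pi\hbar)^mN=q\vol M$, that is, $m!\,\hbar^m=\nu/N$. Then
$$
\frac{c\,a^n}{m!\,\hbar^m}=\frac{N}{\rho K}\in[1,1+\eps]\ .
$$
Lemma \ref{maps} now provides unital completely positive maps into $\Mat_N(\bbc)$, for all $N\geq N_\eps$, with
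\begin{equation}\label{fixed}
\begin{gathered}
\|Q(f)Q(g)-Q(fg)\|\leq C_\eps\,\hbar\,\|f\|\,\|g\|\ ,\\
\Big\|\frac{[Q(f_1),\dots,Q(f_n)]}{m!\,(\ii\hbar)^m}-Q(\{f_1,\dots,f_n\})\Big\|\leq9\eps\,\|f_1\|\cdots\|f_n\|\ .
\end{gathered}
\end{equation}

It remains to let $\eps$ tend to zero. We may assume $\omega_N\leq\log N$. Choose an increasing sequence $N_j\geq N_{1/j}$, $j\geq2$, such that $\omega_N\geq C_{1/j}$ for all $N\geq N_j$. For $N_j\leq N<N_{j+1}$, use the maps constructed for $\eps=1/j$. This gives Q3 and the product estimate of the theorem. The latter implies Q2, since $\hbar$ is of order $N^{-1/m}$.
\end{proof}

\section{Quantization of spheres}

\subsection{Quantization of $S^4$: a single fivebrane}

On the unit four-sphere, $\vol S^4=8\pi^2/3$ and $q=1$ give $\hbar^2=2/(3N)$. Applying Theorem \ref{main} to the coordinate functions yields the following.

\begin{corollary}
Let $\omega_N\to\infty$. For every large $N$ there are Hermitian $N\times N$ matrices $X^1,\dots,X^5$ such that, in operator norm,
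\begin{gather*}
X^iX^i=1+O\big(\omega_N/\sqrt N\,\big)\ ,\qquad[X^i,X^j]=O\big(\omega_N/\sqrt N\,\big)\ ,\\
[X^{i_1},X^{i_2},X^{i_3},X^{i_4}]=-\frac4{3N}\,\eps^{i_1\dots i_5}X^{i_5}+o(1/N)\ .
\end{gather*}
The charge $\frac12\tr\sgn(\gamma_i\otimes X^i)$ equals $\pm1$, and the eigenvalue distribution of each $X^i$ tends to $\frac34(1-x^2)\,\dd x$ on $[-1,1]$.
\end{corollary}

The charge is the integer computed in Section 2.3, and the distribution follows from \eqref{trace} and Q2. Of the four conditions listed in \cite{CLT}, these matrices satisfy three to leading order: the spherical locus, the fivebrane charge relation and the spectrum. They do so with a single brane and for all large $N$. The matrix algebra has dimension $N^2=\frac49\hbar^{-4}$, in place of the order $\hbar^{-6}$ of the fuzzy four-sphere in \cite{CLT,SS}.

\subsection{Rotational symmetry}

The fourth condition of \cite{CLT} is rotational covariance. It cannot be added.

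\begin{proposition}
Suppose a matrix quantization of $S^n$, $n=2m\geq4$, is equivariant under unitary representations of $Spin(n+1)$, and put $X^i=Q(x^i)$. Then for large $N$
$$
N\geq C\,\big\|[X^1,X^2]\big\|^{-(n-1)}
$$
with $C>0$. In particular $q_N\to\infty$.
\end{proposition}

\begin{proof}
Let $J$ be the Hermitian generator of rotations with $[J,X^1]=\ii X^2$. By \eqref{trace},
$$
N\,\|J\|\,\big\|[X^1,X^2]\big\|\geq\big|\tr J[X^1,X^2]\big|=\tr(X^2X^2)=N\Big(\frac1{n+1}+o(1)\Big)\ .
$$
Some irreducible summand thus has a Dynkin label, say the $i$-th, bounded below by a constant times $\|[X^1,X^2]\|^{-1}$. In Weyl's dimension formula every factor is at least one. Each positive root containing the $i$-th simple root contributes at least a constant times this label. There are $\frac12i(i+1)+2i(m-i)\geq2m-1$ such roots, which proves the bound. By Q2 we then have $N\hbar^{m(2m-1)/(m+1)}\to\infty$, and $2m-1\geq m+1$.
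\end{proof}

For commutators of order $\hbar$ on $S^4$, the bound reads $N\geq C\hbar^{-3}$. The usual fuzzy four-sphere therefore has the optimal growth among the covariant ones, and its surplus states are forced by the symmetry.

\subsection{Quantization of $S^3$}

Odd brackets can be obtained by fixing one slot of an even bracket, as in \cite{BH,CZ,SS}. Let $M'$ be a closed connected oriented manifold of dimension $2m-1\geq3$ with volume form $\mu'$. Apply Theorem \ref{main} to $(M'\times S^1,\mu'\wedge\dd t)$ and put $U=Q(e^{\ii t})$. For functions on $M'$ we have $\{f_1,\dots,f_{2m-1},e^{\ii t}\}=\ii e^{\ii t}\{f_1,\dots,f_{2m-1}\}$. Hence
$$
\Big\|\frac{-\ii\,U^*\,[Q(f_1),\dots,Q(f_{2m-1}),U]}{m!\,(\ii\hbar)^m}-Q(\{f_1,\dots,f_{2m-1}\})\Big\|\longrightarrow0\ .
$$
For $M'=S^3$ we may take $q=1$. This gives a fuzzy three-sphere inside an associative matrix algebra of any large size, on which the 3-bracket correspondence holds for all smooth functions. Its radial fuzziness $\|X^iX^i-1\|$ is $O(\omega_N/\sqrt N)$. The state count here is that of $M'\times S^1$, and we make no separate claim of optimality for odd brackets.

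\subsection{Remaining questions}

The estimates \eqref{fixed} give products accurate to order $\hbar$ for any fixed tolerance in the correspondence principle. Letting the tolerance tend to zero costs the factor $\omega_N$. We do not know whether this factor can be removed on non-symplectic manifolds, and we have not derived a rate of convergence in Q3. The results are also kinematical: we do not claim that the unit-charge four-spheres solve the equations of Matrix theory or saturate the fivebrane energy bound. Whether the minimal multiplicity can be reached by such solutions is open.

\end{document}
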